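# Two-Gauge Field Magnetoelectric Boundaries of Arbitrary Shape and Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A magnetoelectric layer can be modeled by a Maxwell-Chern-Simons field of mass $m$ that lives on the layer and couples to the photon with strength $\mu$. For a single plane the propagator is known, and it tends to that of a perfect conductor as $\mu\to\infty$. We obtain the exact propagator for any finite collection of smooth closed layers, and we determine its strong coupling form down to zero frequency, with an optimal error $O(\mu^{-2})$. For $m\neq0$ it is the conductor propagator plus an explicit term of rank $2h$, where $h$ is the total genus. Hence the conductor limit is uniform at low frequencies if and only if $mh=0$. Otherwise there are exactly $2h$ slow resonances, which carry magnetic flux between the two sides of the layer. We find their frequencies and widths, and we show that a stationary current linking the layer is not screened even at infinite coupling.

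## I. Introduction

Chern-Simons terms supported on a surface are a standard way to describe magnetoelectric boundaries. The usual models, such as the theta model [2] and its delta-potential versions [3], have a single parameter. Quantum Hall liquids coupled to dynamical photons have also been studied recently [4].

Barone, Oliveira and Ferreira [1] proposed a two-parameter model in which the layer carries its own gauge field. Their main result is the exact propagator for one plane. It reduces to the propagator near a perfect conductor when $\mu\to\infty$, whatever the value of $m$.

For curved magnetoelectric boundaries, the closest results we know concern the statics of the theta model. They include Green's functions for spheres and cylinders [2] and a surface formulation that has been applied to tori [5]. For perfect conductors, the role of topology at low frequency is well understood [6,7], and the limit of small London depth in a superconductor is treated in [8]. These last problems have no Hall term.

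In this work we solve the model of [1] for any number of smooth closed layers of any shape. Besides the propagator, Eq. (7), we obtain three results.

1. If $0<|m|<c_\Sigma(1+\mu^2/4)$, there are exactly $2h$ resonances in a fixed disc around zero frequency. The disc and the constant $c_\Sigma$ depend only on the surface.
2. At strong coupling the photon propagator is that of a conductor plus an explicit topological term, Eqs. (24) and (25). The error bound is uniform through zero frequency and has optimal order. For $m\ne0$ the static value of the extra term depends on neither $m$ nor $\mu$, so the conductor limit fails precisely when $mh\ne0$.
3. The slow resonances have frequencies of order $\mu^{-2}$ and widths $O(\mu^{-8})$, with coefficients given by the harmonic magnetic fields on the two sides of the layer.

To our knowledge these results are new. The tools are borrowed: the loop-star splitting of surface currents [9], the Hodge theory of domains in space [6,10], and the operator Rouché theorem [11]. Two known ideas lie behind the slow modes. The global modes of an uncoupled Maxwell-Chern-Simons field are Landau oscillators [12], and a Hall conductor acts as a gyrator [13].

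Sec. II derives the propagator, Sec. III counts its low-frequency poles, and Sec. IV treats strong coupling. Secs. V and VI deal with stationary charges and currents, and Sec. VII contains our conclusions.

We use Heaviside-Lorentz units with $\hbar=c=1$. The bracket $\langle\cdot,\cdot\rangle$ is the bilinear $L^2$ pairing on the layer, so complex conjugation is always shown.

## II. The propagator for a curved layer

Let $\Omega_-\subset\mathbb R^3$ be a bounded open set with smooth boundary $\Sigma$, and let $\Omega_+$ be the complement of its closure. The unit normal $n$ points into $\Omega_+$. The surface may have several components, and $h$ is the sum of their genera. Derivatives of surface quantities are taken along $\Sigma$.

The layer carries globally defined potentials $(\mathcal A^0,\mathcal A)$, with fields $\mathcal E=-\nabla\mathcal A^0-\partial_t\mathcal A$ and $b=\operatorname{div}(\mathcal A\times n)$. The Lagrangian is

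$$
\begin{aligned}
\mathcal L={}&\int d^3x\Big[\tfrac12(E^2-B^2)-\rho A^0+J\cdot A\Big]+\int_\Sigma\Big[\tfrac12(\mathcal E^2-b^2)-\mathcal J^0\mathcal A^0+\mathcal J\cdot\mathcal A\Big]\\
&+\int_\Sigma\Big[\frac m2\big(\mathcal A^0b-\mathcal A\cdot(\mathcal E\times n)\big)-\frac\mu2\big(A^0b-A\cdot(\mathcal E\times n)\big)\Big],
\end{aligned}\tag{1}
$$

with $m$ real, $\mu>0$ and conserved sources. For a plane with $n=(0,0,-1)$, this is the Lagrangian of [1] without the gauge-fixing terms.

It is convenient to define

$$
\sigma=\frac\mu2\,b,\qquad K=\frac\mu2\,\mathcal E\times n,\qquad \varepsilon=\frac4{\mu^2},\qquad \zeta=\frac{4m}{\mu^2}.\tag{2}
$$

The Maxwell field sees $\sigma$ and $K$ as a surface charge and a surface current. Each component of $\Sigma$ is neutral, because $b$ is a divergence. Varying $\mathcal A$ gives

$$
\nabla b\times n=\mathcal J+\partial_t\mathcal E-m\,\mathcal E\times n+\tfrac\mu2E\times n .
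$$

We take the cross product with $n$ and add the Bianchi identity, to obtain

$$
\varepsilon(\partial_tK+\nabla\sigma)+\zeta\,n\times K=E_\parallel+\sqrt\varepsilon\,n\times\mathcal J,\qquad \partial_t\sigma+\operatorname{div}K=0.\tag{3}
$$

For the retarded response we take the time dependence $e^{st}$ with $\operatorname{Re}s>0$. The surface Gauss law then follows from (3), Faraday's law and source conservation. For a volume or surface density $f$, let

$$
V_sf(x)=\int\frac{e^{-s|x-y|}}{4\pi|x-y|}f(y)\,dy.\tag{4}
$$

On $\Sigma$, vector expressions are understood to be projected onto the tangent plane. A bulk source $j=(\rho,J)$, with $s\rho+\operatorname{div}J=0$, produces the incident field $e[j]=-sV_sJ-\nabla V_s\rho$. The layer adds $-sV_sK-\nabla V_s\sigma$. Thus (3) becomes

$$
Z(s)K=e[j]+\sqrt\varepsilon\,n\times\mathcal J,\qquad
Z(s)=s(V_s+\varepsilon)-\frac1s\nabla(V_s+\varepsilon)\operatorname{div}+\zeta\,n\times.\tag{5}
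$$

The gauge-invariant content of the matrix propagator is its pairing with a second, primed, set of conserved sources,

$$
G=-\frac1s\Big[\int J'\cdot E\,d^3x+\langle\mathcal J',\mathcal E\rangle\Big].\tag{6}
$$

Using $\mathcal E=\sqrt\varepsilon\,n\times K$ and the symmetry of (4), we find

$$
G=G^{(0)}-\frac1s\Big\langle e[j']-\sqrt\varepsilon\,n\times\mathcal J',\;Z(s)^{-1}\big(e[j]+\sqrt\varepsilon\,n\times\mathcal J\big)\Big\rangle,\tag{7}
$$

where $G^{(0)}=\int(J'\cdot V_sJ+\rho'V_s\rho)\,d^3x$ is the free photon part.

It remains to show that $Z(s)$ is invertible. We do this in variables that stay regular at $s=0$. Let $X^t$ be the space of pairs $u=(k,\sigma)$ of Sobolev class $H^t(\Sigma)$, where $k$ is tangent and divergence free and $\sigma$ has zero mean on each component. Its norm is $\|u\|_t$ and its dual is $X^{-t}$. For $s\neq0$, every current has a unique decomposition

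$$
K=U_su=k+sT\sigma,\qquad T=\nabla(-\Delta_\Sigma)^{-1},\tag{8}
$$

and $\operatorname{div}K=-s\sigma$.

By the Hodge decomposition, $k=x+n\times\nabla\psi$. Here $x$ belongs to the $2h$-dimensional space $\mathcal H$ of harmonic tangent fields. We write $x=Pu$ and $\star x=n\times x$. The map $\star$ is orthogonal and antisymmetric on $\mathcal H$.

Define $M(s)$ by $\langle u',Mu\rangle=s^{-1}\langle U_su',ZU_su\rangle$. Gradients, rotated gradients and harmonic fields are mutually orthogonal, so

$$
M(s)=D(s)+\frac\zeta s\star P,\qquad D(s)=N+\varepsilon+R(s)+\varepsilon s^2\Lambda+\zeta Q,\tag{9}
$$

where

$$
\begin{aligned}
\langle u',Nu\rangle&=\langle k',V_0k\rangle+\langle\sigma',V_0\sigma\rangle,\\
\langle u',(N+R(s))u\rangle&=\langle U_su',V_sU_su\rangle+\langle\sigma',V_s\sigma\rangle,\\
\langle u',\Lambda u\rangle&=\langle T\sigma',T\sigma\rangle,\\
\langle u',Qu\rangle&=\langle k',n\times T\sigma\rangle-\langle k,n\times T\sigma'\rangle.
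\end{aligned}\tag{10}
$$

We use standard facts on layer potentials [14]. On $\Sigma$, $V_0$ is a strictly positive pseudodifferential operator with principal symbol $1/(2|\xi|)$, and $V_s-V_0$ has order $-3$. Also, $T$ has order $-1$, and the orthogonal projector $\Pi$ onto $X^0$ has order zero. These facts give three properties.

- $N:X^t\to X^{t+1}$ is an isomorphism, and $\langle\bar u,Nu\rangle$ is equivalent to $\|u\|_{-1/2}^2$. Indeed, $\Pi V_0\Pi+(1-\Pi)V_0(1-\Pi)$ is elliptic and strictly positive.
- $R(s)$ and $\Lambda$ are symmetric and map $X^t$ to $X^{t+2}$. The family $R(s)$ is entire, and $R(0)=0$.
- $Q$ is real and antisymmetric and maps $X^t$ to $X^{t+1}$. Both $Q$ and $\Lambda$ annihilate $\mathcal H$.

So $M$ is $\varepsilon$ plus a compact operator on every $X^t$, and its null vectors are smooth. If $E$ and $B$ are the fields radiated by $K$, Poynting's theorem gives

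$$
\operatorname{Re}\langle\bar K,ZK\rangle=\operatorname{Re}s\,\big(\|E\|^2+\|B\|^2+\varepsilon\|K\|^2+\varepsilon\|\sigma\|^2\big)\tag{11}
$$

for $\operatorname{Re}s>0$, with $L^2$ norms. Hence $M$ and $Z$ are invertible in that half-plane. By the analytic Fredholm theorem their inverses continue meromorphically to $s\ne0$. We call the poles resonances.

Eq. (7) is therefore the exact propagator, with all four blocks, for every $m$ and $\mu$. As a check, on a plane $V_s$ becomes $1/(2\kappa)$ with $\kappa^2=s^2+p_\parallel^2$, where $p_\parallel$ is the spatial momentum. Then $\det Z=\varepsilon^2[(\kappa+\mu^2/8)^2+m^2]$, which reproduces the denominator found in [1].

From now on we consider the photon block, with sources supported in a fixed ball containing $\Sigma$, and we put $\|j\|=\|\rho\|_{L^2}+\|J\|_{L^2}$. Eq. (7) reads

$$
G=G^{(0)}-\langle f',M(s)^{-1}f\rangle,\qquad \langle u,f\rangle=\langle U_su,V_sJ\rangle+\langle\sigma,V_s\rho\rangle.\tag{12}
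$$

The potentials $V_sJ$ and $V_s\rho$ are locally $H^2$. By the trace theorem, $\|f\|_{3/2}\le C\|j\|$ for bounded $s$.

Setting $\varepsilon=\zeta=0$ turns (3) into $E_\parallel=0$. The propagator $G^\infty$ of the neutral perfect conductor is thus (12) with $M$ replaced by $D_\infty=N+R(s)$. We call the values of $s$ at which $D_\infty:X^{-1/2}\to X^{1/2}$ is not invertible the *conductor frequencies*. They form a discrete set, which contains neither $s=0$ nor any point with $\operatorname{Re}s>0$.

## III. Low-frequency modes at arbitrary coupling

In this section all constants depend only on $\Sigma$.

The number $\langle\bar u,Qu\rangle$ is purely imaginary, and $|\langle\bar u,R(s)u\rangle|\le C|s|\,\|u\|_{-1/2}^2$ for $|s|\le1$. So there is $r>0$, independent of $\varepsilon$ and $\zeta$, such that

$$
\operatorname{Re}\langle\bar u,D(s)u\rangle\ge\tfrac12|u|_\varepsilon^2\quad\text{for }|s|\le r,\qquad |u|_\varepsilon^2:=\langle\bar u,(N+\varepsilon)u\rangle.\tag{13}
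$$

We write operators in blocks, with index $0$ for $\mathcal H$ and index $1$ for $\ker P$. By (13) and the Lax-Milgram lemma, $D$ and $D_{11}$ are invertible, and

$$
|D_{11}^{-1}g|_\varepsilon\le C\|g\|_{1/2}.\tag{14}
$$

Define

$$
L=D_{00}-D_{01}D_{11}^{-1}D_{10},\qquad
Y=\begin{pmatrix}1\\-D_{11}^{-1}D_{10}\end{pmatrix},\qquad
\tilde Y=\begin{pmatrix}1&-D_{01}D_{11}^{-1}\end{pmatrix}.\tag{15}
$$

The $2h\times2h$ matrix $L(s)$ is holomorphic in the disc. It is the inductance matrix of the cycles of $\Sigma$.

The blocks $D_{01}$, $D_{10}$ and $D_{00}-\varepsilon$ come from $N+R(s)$ alone, so (14) bounds $L-\varepsilon$. Next, $DYx=Lx$ gives $\langle\bar x,Lx\rangle=\langle\overline{Yx},DYx\rangle$. We apply (13), noting that $PYx=x$ and that $P$ is bounded on both $X^{-1/2}$ and $X^0$. The result is

$$
\|L(s)\|\le C(1+\varepsilon),\qquad \operatorname{Re}\langle\bar x,L(s)x\rangle\ge c(1+\varepsilon)|x|^2.\tag{16}
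$$

Block inversion of (9) now gives

$$
M^{-1}=D_{11}^{-1}+sY(sL+\zeta\star)^{-1}\tilde Y
=D^{-1}-Y(sL+\zeta\star)^{-1}\,\zeta\star L^{-1}\tilde Y.\tag{17}
$$

If $h=0$ or $\zeta=0$, then $M=D$ and there is no pole in the disc. Otherwise the resonances in the disc are the zeros of $\det(sL(s)+\zeta\star)$, which we count with their order. The point $s=0$ is not one of them.

Suppose that $0<|\zeta|<cr(1+\varepsilon)$. By (16), $sL(s)+\tau\zeta\star$ is invertible on $|s|=r$ for all $\tau\in[0,1]$. The number of zeros of its determinant in the disc is then independent of $\tau$. At $\tau=0$ the determinant is $s^{2h}\det L(s)$, which has exactly $2h$ zeros. Finally, at $\tau=1$ a null vector obeys $|s|\,|Lx|=|\zeta|\,|x|$, so (16) bounds $|s|$ on both sides.

Since $\zeta/(1+\varepsilon)=m/(1+\mu^2/4)$, we have shown the following.

*If $mh=0$, there is no resonance in $|s|\le r$, for any $\mu$. If $0<|m|<cr(1+\mu^2/4)$, there are exactly $2h$, and each satisfies*

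$$
\frac{|m|}{C(1+\mu^2/4)}\le|s|\le\frac{|m|}{c(1+\mu^2/4)}.\tag{18}
$$

In every case $M^{-1}$ is regular at $s=0$. Its value there gives the response to sources that are brought in adiabatically.

For $|m|<cr$ and $\mu\to0$ we have $L/\varepsilon\to1$, so the poles tend to $\pm im$. These are the Landau oscillators of the uncoupled surface field. As $\mu$ grows they approach the origin, and their number stays fixed.

## IV. The strong coupling limit

The small parameter in this section is

$$
\eta=\varepsilon+|\zeta|,
$$

with lengths measured in a fixed unit. Thus $\eta=O(\mu^{-2})$ at fixed $m$, and any mass $m=o(\mu^2)$ is allowed. We write $L_0$ and $Y_0$ for (15) at $s=\varepsilon=\zeta=0$.

### A. Harmonic magnetic fields

Let $\mathcal B_\pm$ be the space of square-integrable fields in $\Omega_\pm$ that are curl free, divergence free and tangent to $\Sigma$. We extend them by zero to all of space. Three classical facts will be used [6,10]:

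- each of the two spaces has dimension $h$;
- their elements are smooth up to $\Sigma$;
- a curl-free $L^2$ field in $\Omega_\pm$ is a gradient if and only if it is orthogonal to $\mathcal B_\pm$.

A field $B\in\mathcal B_-\oplus\mathcal B_+$ is generated by the divergence-free current $k_B=n\times(B|_+-B|_-)$. That is, $B=\operatorname{curl}V_0k_B$. Integration by parts gives

$$
\langle k_{B'},V_0k_B\rangle=\int B'\cdot B\,d^3x,\qquad
\langle n\times\nabla\psi,V_0k_B\rangle=-\int_\Sigma\psi\,n\cdot B=0.\tag{19}
$$

The second identity says that $(k_B,0)=Y_0Pk_B$. So $B\mapsto Pk_B$ is injective, and by counting dimensions it is onto $\mathcal H$. In these coordinates, the first identity says that $L_0$ is the magnetic energy form.

If $B$ and $B'$ live on the same side of $\Sigma$, then $\langle k_{B'},n\times k_B\rangle=\int_\Sigma n\cdot(B\times B')$. This vanishes by the divergence theorem, since both fields are curl free. The nondegenerate form $\star$ therefore pairs $\mathcal B_-$ with $\mathcal B_+$. By the singular value decomposition there are real orthonormal bases $B_i^\pm$, with currents $k_i^\pm$, such that

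$$
\langle k_i^-,n\times k_l^+\rangle=\int_\Sigma n\cdot(B_i^-\times B_l^+)=\nu_i\,\delta_{il},\qquad\nu_i>0.\tag{20}
$$

The numbers $\nu_1,\dots,\nu_h$ depend only on $\Sigma$. In the basis $Pk_i^-,Pk_i^+$, the bilinear form $sL_0+\zeta\star$ is the direct sum of the blocks

$$
\begin{pmatrix}s&\omega_i\\-\omega_i&s\end{pmatrix},\qquad \omega_i=\zeta\nu_i=\frac{4m\nu_i}{\mu^2}.\tag{21}
$$

A source couples to these fields through

$$
\Phi_i^\pm=\int J\cdot V_0k_i^\pm\,d^3x .
$$

For a loop carrying unit current, $\Phi_i^\pm$ is the flux of $B_i^\pm$ through the loop.

### B. The limiting propagator

Fix a compact set $S\subset\mathbb C$ that contains no conductor frequency. It may contain $s=0$. Fix also $\delta>0$, and consider the points $s\in S$ with $|s\pm i\omega_l|\ge\delta|\zeta|$ for all $l$ and both signs.

We first compare $D$ with $D_\infty$. By positivity, $(N+\varepsilon)^{-1}:X^{1/2}\to X^{-1/2}$ is bounded uniformly in $\varepsilon$. Hence

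$$
(N+\varepsilon)^{-1}-N^{-1}=-\varepsilon(N+\varepsilon)^{-1}N^{-1}
$$

is $O(\varepsilon)$ as a map $X^{3/2}\to X^{-1/2}$. Now $R(s)$ maps $X^{-1/2}$ to $X^{3/2}$, while $\Lambda$ and $Q$ map it to $X^{1/2}$. Therefore, in operator norm on $X^{-1/2}$,

$$
(N+\varepsilon)^{-1}D(s)=1+N^{-1}R(s)+O(\eta).\tag{22}
$$

The operator $1+N^{-1}R(s)$ has a uniformly bounded inverse on $S$. For small $\eta$, a Neumann series shows that $D^{-1}:X^{1/2}\to X^{-1/2}$ is uniformly bounded. It also shows that $D^{-1}=D_\infty^{-1}+O(\eta)$ as a map $X^{3/2}\to X^{-1/2}$. This settles the case $mh=0$.

If $|s|\ge r_1$ for some fixed $r_1>0$, then $(\zeta/s)\star P=O(\eta)$. So (22) and its consequences hold there for $M$ as well.

For $|s|\le r_1\le r$ we must estimate the last term of (17). The vector $w=(Y-Y_0)x$ lies in $\ker P$ and satisfies

$$
D_{11}w=-(1-P)(D-N)Y_0x .
$$

Since $Y_0x$ is smooth, (14) yields

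$$
|(Y-Y_0)x|_\varepsilon\le C(|s|+\eta)|x|.\tag{23}
$$

The transpose of $\tilde Y$ is $Y$ with $\zeta$ replaced by $-\zeta$, so it obeys the same estimate. Moreover,

$$
L=\varepsilon+P(N+R)Y=L_0+O(|s|+\eta).
$$

By (21) and our restriction on $s$,

$$
\|(sL_0+\zeta\star)^{-1}\|\le\frac{C_\delta}{|s|+|\zeta|}.
$$

For small $r_1$ and $\eta$, a bound of the same form follows for $(sL+\zeta\star)^{-1}$. The two inverses differ by at most $C_\delta(|s|+\eta)/(|s|+|\zeta|)$.

We insert (17) in (12). In the last term we replace $L$, $Y$, $\tilde Y$ by $L_0$, $Y_0$, $Y_0^t$, and we replace $\langle(k_i^\pm,0),f\rangle=\int J\cdot V_sk_i^\pm$ by $\Phi_i^\pm$. For unit sources the total error is at most

$$
C_\delta\,\frac{|\zeta|\,(|s|+\eta)}{|s|+|\zeta|}\le2C_\delta\,\eta .
$$

The term that remains is computed from (21), and equals

$$
G^{\rm top}=\sum_{i=1}^h\frac{\omega_i^2\big(\Phi_i'^-\Phi_i^-+\Phi_i'^+\Phi_i^+\big)+s\,\omega_i\big(\Phi_i'^-\Phi_i^+-\Phi_i'^+\Phi_i^-\big)}{s^2+\omega_i^2}.\tag{24}
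$$

We set $G^{\rm top}=0$ when $m=0$. For $|s|\ge r_1$ the expression (24) is itself $O(\eta)$. The two regions therefore combine into our main result.

*There are constants $C$ and $\eta_0$, depending only on $\Sigma$, $S$, $\delta$ and the ball containing the sources, such that*

$$
\boxed{\;\big|G-G^\infty-G^{\rm top}\big|\le C\,\eta\,\|j'\|\,\|j\|\;}\tag{25}
$$

*for all $\eta<\eta_0$ and all $s\in S$ at distance at least $\delta|\zeta|$ from the points $\pm i\omega_l$.*

The order of the error cannot be improved. To see this, fix $s\in S\setminus\{0\}$ and let $W=M-D_\infty$. The vectors $u=D_\infty^{-1}f$ and $u'=D_\infty^{-1}f'$ lie in $X^{1/2}$, and $W$ is $O(\eta)$ on that space. The resolvent identity gives

$$
G-G^\infty=\langle u',Wu\rangle-\langle W^tu',M^{-1}Wu\rangle .
$$

In terms of the currents and charges that the two sources induce on the perfect conductor, this is

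$$
G-G^\infty=\frac4{\mu^2}\Big[\langle K',K\rangle+\langle\sigma',\sigma\rangle+\frac ms\langle K',n\times K\rangle\Big]+O(\eta^2).\tag{26}
$$

For $s>0$ and real $j'=j$, the bracket is positive whenever $K\ne0$.

At such a fixed frequency, and for smooth surface sources, the mixed blocks of (7) are $O(\mu^{-1})$ and the surface block is $O(\mu^{-2})$. Away from $s=0$, the planar limit found in [1] thus extends to every shape.

At $s=0$ the outcome is different. For any fixed $m\ne0$, Eq. (25) gives

$$
\lim_{\mu\to\infty}G\big|_{s=0}=G^\infty\big|_{s=0}+\sum_{i=1}^h\big(\Phi_i'^-\Phi_i^-+\Phi_i'^+\Phi_i^+\big).\tag{27}
$$

For $J=\operatorname{curl}F$ we have $\Phi_i^\pm=\int F\cdot B_i^\pm$. These $2h$ functionals are linearly independent, so the sum in (27) has rank $2h$.

*Consequently, at fixed $m$ and for $0\in S$, the propagator converges to that of the perfect conductor uniformly on $S$ if and only if $mh=0$.*

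### C. Frequencies and widths

The Gohberg-Sigal theorem [11] concerns a holomorphic Fredholm family that is invertible on a contour. It states that the number of characteristic values inside, counted with multiplicity, is unchanged by a holomorphic perturbation that is small enough on the contour. We apply it to (22) for $M$. In any bounded region away from the origin, the resonances then converge to the conductor frequencies, with multiplicity. The only other bounded resonances are the $2h$ found in Sec. III.

Let $s_*$ be one of these. By (18), $s_*/\zeta$ is an eigenvalue of $-L(s_*)^{-1}\star=-L_0^{-1}\star+O(\eta)$. By (21), the limiting matrix is diagonalizable with eigenvalues $\pm i\nu_l$. Thus

$$
s_*=\pm i\,\frac{4m\nu_l}{\mu^2}+O(|\zeta|\eta).\tag{28}
$$

Every value occurs with its multiplicity, by Hurwitz's theorem applied to $\det(zL(\zeta z)+\star)$.

To find the width, write $s_*=-\gamma-i\omega$ with $\gamma$ and $\omega$ real. By (23), a null vector of $M(s_*)$ can be normalized as $u=(k_B,0)+w$. Here $B$ is a complex harmonic field of unit norm and $|w|_\varepsilon=O(\eta)$. We hold $K=U_{s_*}u$ fixed and consider

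$$
\mathcal F(z)=\langle\bar K,Z(z)K\rangle=z\langle\bar K,(V_z+\varepsilon)K\rangle+\frac{|s_*|^2}{z}\langle\bar\sigma,(V_z+\varepsilon)\sigma\rangle+\zeta\langle\bar K,n\times K\rangle .
$$

On the segment from $s_*$ to $-i\omega$, $|z|$ is comparable to $|\zeta|$. The first bracket is $1+O(\eta)$ and the second is $O(\eta^2)$. Since $\partial_zV_z:H^{-1/2}\to H^{1/2}$ is bounded, $\mathcal F'=1+O(\eta)$ on the segment. As $\mathcal F(s_*)=0$, we obtain

$$
\gamma=(1+O(\eta))\operatorname{Re}\mathcal F(-i\omega).
$$

Only the imaginary part of the kernel (4) contributes to this real part. It equals

$$
\frac{\sin\omega|x-y|}{4\pi|x-y|}=\frac{\omega}{16\pi^2}\int_{S^2}e^{i\omega\hat p\cdot(x-y)}d\hat p .
$$

Therefore

$$
\operatorname{Re}\mathcal F(-i\omega)=\frac{\omega^2}{16\pi^2}\int_{S^2}\Big|\hat p\times\int_\Sigma e^{-i\omega\hat p\cdot y}K(y)\,dy\Big|^2d\hat p .
$$

Because $k$ is divergence free, $\int_\Sigma k=0$. The inner integral is then $-i\omega\,\mathfrak m\times\hat p+O(|\zeta|\eta)$, where $\mathfrak m=\frac12\int_\Sigma y\times k_B$ is the magnetic moment. The angular integration gives

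$$
\gamma=\frac{\omega^4}{6\pi}\big(|\mathfrak m|^2+O(\eta)\big).
$$

So all the widths are $O(\mu^{-8})$ at fixed $m$.

If $\nu_l$ is simple, (21) gives $B=(B_l^-\pm iB_l^+)/\sqrt2+O(\eta)$, up to a phase. The current $k_l^-$ has no magnetic moment, since its field vanishes outside $\Omega_-$. Writing $\mathfrak m_l$ for the moment of $k_l^+$, we arrive at

$$
\gamma_l=\frac{|\mathfrak m_l|^2}{12\pi}\Big(\frac{4m\nu_l}{\mu^2}\Big)^4+O(\zeta^4\eta).\tag{29}
$$

Up to $O(\eta)$ in $L^2$ on bounded sets, the real magnetic field of this mode is proportional to

$$
e^{-\gamma_lt}\big(B_l^-\cos\omega t\pm B_l^+\sin\omega t\big).
$$

In a quarter of a period the magnetic energy passes from one side of the layer to the other. A perfect conductor would keep the two fields frozen.

The period is controlled by the enclosed volume alone, through a Biot-Savart estimate of the kind used for helicity [15]. Regard $B_l^-$ as a current, and let $H=\operatorname{curl}V_0B_l^-$. In $\Omega_+$ this field is curl free, so it is its projection onto $\mathcal B_+$ plus a gradient. The gradient does not contribute to $\int_\Sigma n\cdot(B_l^-\times H)$, because $n\times B_l^-$ is divergence free. By (20),

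$$
\nu_l\int B_l^+\cdot H=\int_\Sigma n\cdot(B_l^-\times H)=-\int_{\Omega_-}B_l^-\cdot\operatorname{curl}H=-1 .
$$

Let $a_V$ be the radius of the ball with the same volume as $\Omega_-$. Schur's test gives

$$
\|H\|^2=\int B_l^-\cdot V_0B_l^-\le\sup_x\int_{\Omega_-}\frac{d^3y}{4\pi|x-y|}\le\frac{a_V^2}2 .
$$

Hence, for any genus and however the layer is knotted,

$$
\nu_l\ge\frac{\sqrt2}{a_V}.\tag{30}
$$

## V. Interaction between a point-like charge and the layer

Consider a stationary charge $q$ that does not lie on $\Sigma$. Let $\varphi$ be its Coulomb potential on $\Sigma$, with the mean on each component removed. Then $f=(0,\varphi)$, and the interaction energy is $\frac12(G-G^{(0)})$ at $s=0$.

For $m\ne0$, Eq. (17) gives $M^{-1}(0)=D_{11}(0)^{-1}$. Let $N_k$ and $N_\sigma$ be the compressions of $V_0$ to the currents $n\times\nabla\psi$ and to the neutral charges, and put $Q_1=n\times T$. Eliminating the current, we find

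$$
E_{q\mu}=-\frac12\Big\langle\varphi,\Big[N_\sigma+\varepsilon+m^2Q_1^t\,\frac{\varepsilon^2}{N_k+\varepsilon}\,Q_1\Big]^{-1}\varphi\Big\rangle.\tag{31}
$$

This also holds for $m=0$, where charges and currents decouple.

For every $\lambda\ge0$ the function $\varepsilon^2/(\lambda+\varepsilon)$ increases with $\varepsilon$. So the operator in square brackets increases with both $\varepsilon$ and $|m|$. For every shape, therefore, $E_{q\mu}$ lies between the conductor value and zero. Its magnitude is nondecreasing in $\mu$ and nonincreasing in $|m|$. A charge at rest has $\Phi_i^\pm=0$, so it does not detect the topological term.

On a sphere of radius $a$, both $N_k$ and $N_\sigma$ have eigenvalues $a/(2\ell+1)$, and $Q_1^tQ_1$ has eigenvalues $a^2/[\ell(\ell+1)]$. For a charge at distance $d>a$ from the center,

$$
E_{q\mu}=-\frac{q^2}{8\pi}\sum_{\ell\ge1}\frac{(a/d)^{2\ell+2}}{2\ell+1}\;\frac{w_\ell}{w_\ell^2+\zeta^2a^2/[\ell(\ell+1)]},\qquad w_\ell=\frac a{2\ell+1}+\frac4{\mu^2}.\tag{32}
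$$

On a plane, the corresponding substitutions are $N_k=N_\sigma=1/(2p_\parallel)$ and $Q_1^tQ_1=p_\parallel^{-2}$. They turn (31) into Eq. (44) of [1].

## VI. Field solutions for a stationary current: highlighting topological effects

Let $J$ be a stationary current, switched on adiabatically, and let $B^{(0)}$ be its field in empty space. Then $\Phi_i^\pm=\int B^{(0)}\cdot B_i^\pm$. A test source $J'=\operatorname{curl}F$ measures $\int F\cdot B$. For $m\ne0$, Eq. (27) therefore gives, in the sense of distributions,

$$
\lim_{\mu\to\infty}B=B^\infty+\sum_{i,\pm}\Big(\int B^{(0)}\cdot B_i^\pm\Big)B_i^\pm,\tag{33}
$$

where $B^\infty$ is the field in the presence of the perfect conductor. If the current flows in $\Omega_+$, then $B^\infty=0$ in $\Omega_-$. The magnetoelectric layer instead transmits the whole harmonic part of $B^{(0)}$.

As an example, take a torus of revolution with radii $a_1>a_2$, and let $\varrho$ be the distance from its axis. The space $\mathcal B_-$ is spanned by $\hat\phi/(2\pi\varrho)$. Let a current $I$ flow along any exterior circuit that passes once through the hole. Inside the torus, $B^{(0)}-I\hat\phi/(2\pi\varrho)$ is curl free and has no circulation, so it is a gradient. The limiting interior field is thus

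$$
\lim_{\mu\to\infty}B=\begin{cases}\dfrac{I}{2\pi\varrho}\,\hat\phi,&m\ne0,\\[2mm]0,&m=0.\end{cases}\tag{34}
$$

For the same torus, the interior and exterior harmonic fields of unit circulation have pairing $\pm1$ in (20). Their squared norms are the inductances $\ell_-=a_1-\sqrt{a_1^2-a_2^2}$ and $\ell_+$, the self-inductance of the perfectly conducting ring. The slow frequency is then

$$
|\omega_1|=\frac{4|m|}{\mu^2\sqrt{\ell_-\ell_+}}.\tag{35}
$$

This is the frequency of two inductors joined by a gyrator of resistance $|\zeta|$. By (24), the layer screens a slowly varying current like a conductor when $|s|\gg|\omega_1|$, and it transmits the field (34) when $|s|\ll|\omega_1|$.

## VII. Conclusions

We have extended the exact propagator of the two-gauge field model from a plane to arbitrary smooth closed layers. At each fixed nonzero frequency that is not a conductor frequency, it tends to the conductor propagator at the optimal rate $\mu^{-2}$. The convergence extends uniformly to zero frequency exactly when the Chern-Simons mass or the genus vanishes.

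In all other cases, $h$ magnetoelectric oscillators survive at strong coupling. Their contribution is the explicit term (24). It exchanges flux across the layer on a time scale proportional to $\mu^2/|m|$, and it leaves a static effect of order one.

The estimates of Secs. III and IV are uniform in $\varepsilon$, and they also hold at $\varepsilon=0$, with $D$ acting from $X^{-1/2}$ to $X^{1/2}$. Eq. (3) then describes a pure Hall layer. The pole count and Eq. (25) therefore apply to the theta model at large Hall conductance $1/|\zeta|$ as well.

We have not treated layers with edges, or parameters that vary along the surface.
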